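\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,tikz}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\xnew}{x_{\mathrm{new}}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\zeros}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Adaptive Drift Analysis via Partial Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Doerr and Goldberg: for every constant $c>0$,
the (1+1)~evolutionary algorithm with mutation rate $c/n$ minimises every linear function
of $n$ bits in $O(n\log n)$ expected steps, with an exponential tail bound.
Their proof, and the simpler one by Witt, damp the coefficients of the objective function
and then analyse the drift conditioned on the most significant one-bit that flips.
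We instead write the number of one-bits as a non-negative combination of the partial sums
of the objective function. A single unconditional estimate for these partial sums then
gives the theorem. It also gives the known optimal leading constant.
\end{abstract}

\section{Introduction}

Linear functions over bit strings are the standard test case for drift analysis of
evolutionary algorithms. Droste, Jansen and Wegener~\cite{DJW02} proved that the
(1+1)~evolutionary algorithm ((1+1)~EA) with mutation rate $1/n$ optimises each of them in
expected time $O(n\log n)$. He and Yao~\cite{HY04}, J\"agersk\"upper~\cite{Jag11}, and Doerr,
Johannsen and Winzen~\cite{DJW12} simplified and sharpened the analysis. These proofs
measure progress by a \emph{universal} drift function, which depends only on the order of
the coefficients. For mutation rate $c/n$ with a large constant~$c$, there is no universal
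linear drift function~\cite{DJW12b}.

Doerr and Goldberg~\cite{DG13} proved the $O(n\log n)$ bound for every $c>0$ by adapting
the drift function to the objective function. Their proof groups the bits into blocks of
several kinds, treats five cases, and needs a piece-wise version of the drift theorem.
Witt~\cite{Witt13} found a much simpler adaptive drift function and obtained the tight bound
$(1\pm o(1))(e^c/c)\,n\ln n$. His is the simplest previous proof that we know, and recent
generalisations follow it closely~\cite{DJL24}. Lengler and Steger~\cite{LS18} gave a
different proof, in two phases, that the tight bound holds with probability $1-o(1)$.

We give a simpler proof of the Doerr--Goldberg theorem (Theorem~\ref{thm:main} below).
It rests on two observations about the contribution $f_k$ of the $k$ least significant bits
to the objective function. First, $f_k$ can increase only when a more significant one-bit
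is flipped. Second, the number of one-bits is a non-negative linear combination of
$f_1,\ldots,f_n$. Together they give a triangular system of drift inequalities, and a
weighted sum of these inequalities proves the theorem. The proof relies on no earlier
result. Section~\ref{sec:previous} compares it with Witt's proof and says which
ingredients are old.

\section{Drift Analysis}

\subsection{The (1+1) evolutionary algorithm}\label{sec:ea}

We minimise a \emph{linear objective function}
\[
 f(x)=\sum_{i=1}^n a_ix_i,\qquad x\in\{0,1\}^n .
\]
As in~\cite{DG13}, we assume that $0<a_1\le\cdots\le a_n$, so that the optimum is the
all-zero string~$\zeros$.\footnote{Nothing is lost. The algorithm is invariant under
permuting and complementing bit positions. Positions with coefficient zero never affect
selection and can be deleted, and for a fixed mutation rate the bounds in the proof of
Theorem~\ref{thm:main} are increasing in the number of positions.}
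We write $\ones$ for the all-one string and $|x|$ for the number of one-bits of~$x$.

The (1+1)~EA with \emph{mutation rate} $p\in(0,1)$ maintains a string~$x$. In one iteration
it forms $x'$ by flipping every bit of $x$ independently with probability~$p$. The next
string is $\xnew=x'$ if $f(x')\le f(x)$, and $\xnew=x$ otherwise. The initial string is
usually uniformly random, but here it may be arbitrary. The \emph{optimisation time} $T$ is
the number of iterations until the current string is optimal. (Counting evaluations of $f$
instead changes $T$ by at most one.) Throughout,
\[
 q=p(1-p)^{n-1}
\]
is the probability that a given bit is flipped and no other bit is.

\subsection{A drift theorem with tail bounds}

We use the multiplicative drift theorem~\cite{DJW12} with the tail bound of Doerr and
Goldberg~\cite[Theorem~5]{DG13}. We include its proof for completeness.

\begin{theorem}\label{thm:drift}
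Let $\nu\ge1$, and let $\Phi\colon\{0,1\}^n\to[0,M]$ satisfy $\Phi(x)\ge1$ for all
$x\ne\zeros$ and $E[\Phi(\xnew)]\le(1-1/\nu)\Phi(x)$ for all~$x$. Then, for all $\lambda\ge0$,
\[
 \Pr\bigl(T>1+\nu(\ln M+\lambda)\bigr)\le e^{-\lambda},
 \qquad\text{and}\qquad E[T]\le 1+\nu(\ln M+1).
\]
\end{theorem}

\begin{proof}
By induction, the expected value of $\Phi$ after $t$ iterations is at most $Me^{-t/\nu}$.
Markov's inequality gives $\Pr(T>t)\le Me^{-t/\nu}$. Taking
$t=\lceil\nu(\ln M+\lambda)\rceil$ proves the first bound, and integrating it over
$\lambda$ proves the second.
\end{proof}

\subsection{Drift analysis for linear objective functions}\label{sec:previous}

For $p=c/n$ we want a drift function with $\nu=O(n)$ and with $M$ polynomial in~$n$. Each
of the two obvious candidates has just one of these properties. The function $f/a_1$ allows
$\nu=1/q$, but its values can be arbitrarily large. The function $|x|$ is at most~$n$, but
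it can increase in expectation when $c>1$.

Doerr and Goldberg~\cite{DG13} and Witt~\cite{Witt13} start from the first candidate and damp
its coefficients. Witt uses $\sum_i g_ix_i$, where $g_1=1$ and
$g_i=\min\{(1+\beta)^{i-1},\,g_{i-1}a_i/a_{i-1}\}$ for a suitable $\beta>0$. For each
one-bit~$i$, he finds the last position up to~$i$ at which the cap is attained, and splits
the zero-bits there. He conditions on $i$ being the most significant one-bit that flips,
and on acceptance. He then bounds the conditional drift of the two parts separately,
using a comparison of the ratios $g_j/a_j$ over different ranges of~$j$. The conditioning
is delicate, and the original argument needed a small repair (see~\cite[Section~3]{DJL24}).

We start from the second candidate. We cut $|x|$ into slices, each a multiple of a partial
sum of~$f$, and give weights to the slices instead of to the bits. There are then no caps,
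no splitting point that depends on the mutation, and no conditional probabilities.
Mutation and selection are analysed only in Lemma~\ref{lem:step}, which does not mention
the drift function.

Several ingredients are old. The case $k=n$ of Lemma~\ref{lem:step} is the familiar drift
of $f$ itself~\cite[Example~3]{DG13}. The slicing is summation by parts, and the weights are
those of the discrete Gronwall inequality. Exponentially growing weights appear in
both~\cite{DG13} and~\cite{Witt13}. Witt also balances gains of probability $q$ against
losses of probability~$p^2$, and our parameter $\beta$ takes the same values as his. Our
contribution is the use of the partial sums, in Lemmas~\ref{lem:slices} and~\ref{lem:step}.

\subsection{The main theorem}

The following is the main theorem of Doerr and Goldberg~\cite[Theorem~7]{DG13}. The
constant called $k$ in their tail bound is equal to~$1$ here.

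\begin{theorem}\label{thm:main}
For every constant $c>0$ there are functions $B(n)=O(n\log n)$ and $\nu(n)=O(n)$ with the
following property. For every $n>c$ and every linear objective function on $n$ bits, the
optimisation time $T$ of the (1+1)~EA with mutation rate $c/n$ satisfies
\[
 E[T]\le B(n)\qquad\text{and}\qquad
 \Pr\bigl(T>B(n)+\lambda\nu(n)\bigr)\le e^{-\lambda}\quad\text{for all }\lambda>0.
\]
\end{theorem}

\section{Construction of the Drift Function}

\subsection{Splitting into slices}

For $1\le k\le n$ let $d_k=1/a_k-1/a_{k+1}\ge0$, where $1/a_{n+1}$ is read as~$0$. Define
the \emph{partial sum} $f_k$, the \emph{slice} $h_k$ and its \emph{size} $m_k$ by
\[
 f_k(x)=\sum_{i\le k}a_ix_i,\qquad h_k(x)=d_kf_k(x),\qquad m_k=h_k(\ones).
\]
Figure~\ref{fig:slices} illustrates these definitions and the next lemma.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.22cm]
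\draw[fill=black!20] (0,0) rectangle (9,2);
\draw (0,2) rectangle (6,5);
\draw[fill=black!20] (0,5) rectangle (4.5,9);
\draw (0,9) rectangle (3,15);
\draw[dashed] (3,-2.5) -- (3,9);
\draw[dashed] (4.5,-2.5) -- (4.5,5);
\draw[dashed] (6,-2.5) -- (6,2);
\node[left] at (0,1) {\small $x_1=1$};
\node[left] at (0,3.5) {\small $x_2=0$};
\node[left] at (0,7) {\small $x_3=1$};
\node[left] at (0,12) {\small $x_4=0$};
\node at (1.5,-1.5) {\small $h_4$};
\node at (3.75,-1.5) {\small $h_3$};
\node at (5.25,-1.5) {\small $h_2$};
\node at (7.5,-1.5) {\small $h_1$};
\end{tikzpicture}
\caption{Bit $i$ is a rectangle of height $a_i$ and width $1/a_i$, shaded if $x_i=1$.
The shaded area is $|x|$, and $h_k(x)$ is the part of it that lies in one vertical strip.}
\label{fig:slices}
\end{figure}

\begin{lemma}\label{lem:slices}
For every $x$ and every $0\le k\le n$ we have $\sum_{j>k}x_j\le\sum_{j>k}h_j(x)$, with
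equality if $k=0$. In particular, $\sum_j h_j(x)=|x|$ and $\sum_j m_j=n$.
\end{lemma}

\begin{proof}
Since $\sum_{j\ge i}d_j=1/a_i$,
\[
 \sum_{i>k}x_i=\sum_{i>k}a_ix_i\sum_{j\ge i}d_j
 =\sum_{j>k}d_j\sum_{k<i\le j}a_ix_i\le\sum_{j>k}d_jf_j(x),
\]
and the last step is an equality if $k=0$.
\end{proof}

\subsection{Definition of $\Phi_f$}

For a parameter $\beta>0$, let
\[
 \Phi_f(x)=\sum_{k=1}^n w_kh_k(x),\qquad\text{where}\quad
 w_1=1\quad\text{and}\quad w_{k+1}=(1+\beta m_k)\,w_k .
\]
We have $1\le w_k\le\exp(\beta\sum_j m_j)$ for all $k$, so Lemma~\ref{lem:slices} gives
\begin{equation}\label{eq:range}
 |x|\le\Phi_f(x)\le e^{\beta n}|x|.
\end{equation}

\begin{example}
If all coefficients are equal, then $h_n$ is the only non-zero slice, and $\Phi_f(x)=|x|$.
If $a_i=2^{i-1}$, then $m_k=1-2^{-k}$ for $k<n$, and the weights grow almost geometrically.
\end{example}

\section{Bounding the Drift}

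We first bound the drift of one partial sum.

\begin{lemma}\label{lem:step}
For every $x$ and every $1\le k\le n$,
\[
 E[f_k(\xnew)]\le(1-q)f_k(x)+p^2f_k(\ones)\sum_{j>k}x_j .
\]
\end{lemma}

\begin{proof}
Let $y_i$ be the indicator that the mutation flips bit~$i$, and $s_i$ the indicator that it
flips bit~$i$ and no other. Let $N=\sum_{j>k}x_jy_j$ be the number of one-bits flipped in
positions above~$k$. We claim that every outcome satisfies
\begin{equation}\label{eq:pointwise}
 f_k(\xnew)-f_k(x)\le-\sum_{i\le k}a_ix_is_i+N\sum_{i\le k}a_iy_i .
\end{equation}
If the first sum is non-zero, then the mutation flips just one one-bit $i\le k$. It is
accepted, and both sides equal $-a_i$. Now suppose that the first sum is zero. If $N\ge1$,
then \eqref{eq:pointwise} holds because $f_k$ increases by at most $\sum_{i\le k}a_iy_i$. If
$N=0$, then $f-f_k$ does not decrease, and $f$ never increases, so $f_k$ does not increase.

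Now take expectations in~\eqref{eq:pointwise}, using $E[s_i]=q$ and $E[y_iy_j]=p^2$ for
$i\le k<j$.
\end{proof}

\begin{lemma}\label{lem:drift}
For every $x$ we have $E[\Phi_f(\xnew)]\le(1-q+p^2/\beta)\,\Phi_f(x)$.
\end{lemma}

\begin{proof}
Multiplying the bound of Lemma~\ref{lem:step} by $d_k$ and applying Lemma~\ref{lem:slices}
gives
\[
 E[h_k(\xnew)]\le(1-q)h_k(x)+p^2m_k\sum_{j>k}h_j(x).
\]
Multiplying by $w_k$ and summing over $k$ gives
\[
 E[\Phi_f(\xnew)]\le(1-q)\Phi_f(x)+p^2\sum_{j=1}^n h_j(x)\sum_{k<j}m_kw_k .
\]
Since $m_kw_k=(w_{k+1}-w_k)/\beta$, the inner sum equals $(w_j-1)/\beta$, which is less than
$w_j/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=c/n$ and $\beta=2p^2/q$. By \eqref{eq:range} and Lemma~\ref{lem:drift},
Theorem~\ref{thm:drift} applies to $\Phi_f$ with $\nu=2/q$ and $M=ne^{\beta n}$. It gives
both claims with
\[
 \nu(n)=\frac2q\qquad\text{and}\qquad
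 B(n)=1+\frac2q\Bigl(\ln n+\frac{2c^2}{nq}+1\Bigr).
\]
These do not depend on~$f$. Since $nq=c(1-c/n)^{n-1}$ tends to $ce^{-c}>0$, we have
$\nu(n)=O(n)$ and $B(n)=O(n\log n)$.
\end{proof}

\section{The Leading Constant}

A larger value of $\beta$ recovers Witt's upper bound, whose leading constant he showed to
be optimal~\cite{Witt13}.

\begin{corollary}\label{cor:constant}
For every constant $c>0$, the (1+1)~EA with mutation rate $c/n$ minimises every linear
objective function on $n$ bits in expected time at most
$(e^c/c)\,n\ln n+O(n\sqrt{\ln n})$.
\end{corollary}

\begin{proof}
For $n\ge3$, take $\eps=1/\sqrt{\ln n}$ and $\beta=p^2/(\eps q)$. By \eqref{eq:range} and
Lemma~\ref{lem:drift}, Theorem~\ref{thm:drift} applies with $\nu=1/((1-\eps)q)$ and
$M=ne^{\beta n}$. Since $1/q=(e^c/c)\,n+O(1)$, we have $\nu=(1+O(\eps))(e^c/c)\,n$ and
$\ln M=\ln n+O(1/\eps)$.
\end{proof}

\section{Conclusion}

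The number of one-bits can drift in the wrong direction when $c$ is large. However, it
splits into slices of total size~$n$, and the expected growth of each slice is controlled by
the slices of higher index. Reweighting the slices by bounded factors therefore corrects
the drift, and this proves Theorem~\ref{thm:main}.

The argument uses only two facts about mutation: each bit is flipped alone with
probability at least~$q$, and each pair of distinct bits is flipped with probability at
most~$p^2$. Lemmas~\ref{lem:step} and~\ref{lem:drift} hold, with the same proofs, for every
mutation operator with these two properties.

\end{document}
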